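\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\makeatletter
\renewcommand{\@secnumfont}{\bfseries}
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\itshape}}
\makeatother

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\para}{\subsection{\texorpdfstring{\!\!\!}{}}}

\begin{document}
\title[$P=W$ via limits of Hodge filtrations]{$P=W$ for Lagrangian fibrations via limits of Hodge filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simple proof of the $P=W$ theorem of Harder, Li, Shen, and Yin for compact hyper-K\"ahler manifolds. The perverse filtration and the monodromy weight filtration are obtained by computing one limit of Hodge filtrations in two ways.
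\end{abstract}

\maketitle

\para
All varieties are complex. Let $\pi: M \to B$ be a Lagrangian fibration of a projective hyper-K\"ahler (that is, irreducible holomorphic symplectic) manifold of dimension $2n$. Its perverse filtration, indexed as in \cite{SY}, is
\[
P_kH^d(M,\BQ)=\mathrm{Im}\big(H^d(B,{}^{\mathfrak p}\tau_{\le k+n}R\pi_*\BQ)\to H^d(M,\BQ)\big).
\]
We write $\beta\in H^2(M,\BQ)$ for the pullback of an ample class of $B$.

\para
By a projective degeneration we mean a flat projective morphism $f:\CM\to\Delta$ to a disk which is smooth with hyper-K\"ahler fibers over $\Delta^*$. After a finite base change its monodromy is unipotent, with logarithm $N$. The cohomology ring of a nearby fiber then carries Schmid's limiting mixed Hodge structure $(H^*_{\lim}(\BQ),W_\bullet,F^\bullet_{\lim})$; our Hodge filtrations are decreasing. The degeneration has type III if $N^2\ne0$ and $N^3=0$ on $H^2$. The purpose of this note is to reprove the main result of \cite{HLSY}.

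\subsection{Theorem}\label{main}
--- \emph{Every Lagrangian fibration $\pi:M\to B$ admits a type III projective degeneration $f:\CM\to\Delta$, with all fibers over $\Delta^*$ deformation equivalent to $M$, for which}
\[
P_kH^*(M,\BQ)=W_{2k}H^*_{\lim}(\BQ)=W_{2k+1}H^*_{\lim}(\BQ)\qquad\text{\emph{for all} } k.
\]
\emph{Here the rings $H^*(M,\BQ)$ and $H^*_{\lim}(\BQ)$ are identified by parallel transport.}

\para
Harder \cite{Har} conjectured this compact analogue of the $P=W$ conjecture of \cite{dCHM} and proved it for $K3$ surfaces. The general proof in \cite{HLSY} rests on the structure theorem for the Looijenga--Lunts--Verbitsky (LLV) algebra \cite{LL,Ver} and on two results of Soldatenkov \cite{Sol}: there are degenerations with prescribed monodromy on $H^2$, and the logarithmic monodromy on all of $H^*$ lies in the LLV algebra. The filtrations are then matched by a computation with $\mathfrak{sl}_2$-triples. The later account of Huybrechts and Mauri \cite[Section 3]{HM} also works by writing $N$ as a commutator in the LLV algebra.

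Our argument is as follows. Cup product with an isotropic class $x\in H^2(M,\BC)$ defines a filtration $P^x$, which depends continuously on $x$. It is the perverse filtration when $x=\beta$, and the Hodge filtration when $x$ is the class of a symplectic form. If the period of a degeneration tends to $\beta$, its Hodge filtration therefore tends to the perverse filtration. In particular the limit is real, and a real limit of this kind has to be the weight filtration.

This needs no formula for $N$ beyond degree $2$, and neither the LLV algebra nor dual Lefschetz operators appear. We also construct the degeneration directly. It can be found over a modular curve, so that the great Picard theorem suffices in place of global Torelli or the Baily--Borel compactification. Apart from classical Hodge theory and deformation theory, the only input is the hard Lefschetz theorem of de~Cataldo and Migliorini for arbitrary projective maps, on which the earlier proofs rely as well.

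\para
Several of the ingredients are known. The filtrations $P^x$, their two geometric instances, and the fact that they are all conjugate appear in \cite[Section 2]{HM}, following \cite{SY}, where they serve to compare dimensions. The lifting of orthogonal transformations to the cohomology ring is due to \cite{LL,Ver}, and the use of Weil operators for it goes back to Verbitsky. Formula \eqref{naive} is the known description of the ``naive limit'' of a period map; see \cite[Section 5]{KP}, and \cite{GGR} for its relation to Hodge--Tate degenerations. We include proofs of these facts. Degenerations were obtained from cusps in \cite{Tod} and \cite[Section 4]{Sol} (see also \cite[Section 4]{EM}); our construction is a one-dimensional variant, modelled on families of $K3$ surfaces of Picard rank $19$ \cite{Dol}. The contribution of this note is to deduce $P=W$ from the continuity of $x\mapsto P^x$. The same argument reproves, without the Kuga--Satake construction, Soldatenkov's theorem \cite{Sol} that type III limits are of Hodge--Tate type.

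\para
We begin the proof by recalling some basic facts from \cite{Bea}. Put $H^*=H^*(M,\BC)$. Let $q$ be the Beauville--Bogomolov--Fujiki form, of signature $(3,b_2-3)$, and let $Q\subset\BP(H^2)$ be the quadric $q=0$. We use the same letter for a nonzero class and the line it spans. Since $\beta^{2n}=0$, the Fujiki relation gives $\beta\in Q$.

A K\"ahler deformation $X$ of $M$ is again hyper-K\"ahler. We identify its cohomology with that of $M$ by parallel transport along a chosen path; this preserves the cup product and $q$. The symplectic form of $X$ defines its period $\sigma_X\in Q$ and its period plane $\langle\mathrm{Re}\,\sigma_X,\mathrm{Im}\,\sigma_X\rangle\subset H^2(M,\BR)$, a positive plane with orthogonal complement $H^{1,1}(X,\BR)$. The local Torelli theorem identifies the Kuranishi space of $X$ with a neighborhood of $\sigma_X$ in $Q$. In particular, every real plane close to the period plane of $X$ is the period plane of a small deformation of $X$.

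\para\label{adapted}
Let $x\in Q$. Call a finite increasing filtration $P_\bullet$ of $H^*$ by graded subspaces \emph{adapted to $x$} if $x\cup P_k\subset P_k$ and
\begin{equation}\label{HL}
x^j:\Gr^P_kH^{n+k-j}\xrightarrow{\ \sim\ }\Gr^P_kH^{n+k+j}\qquad\text{for all } k\in\BZ,\ j\ge0.
\end{equation}
These conditions say that the subspaces $\bigoplus_dP_{m+d-n}H^d$, $m\in\BZ$, form the weight filtration of the nilpotent operator $x\cup-$, centered at $0$. Hence at most one filtration is adapted to $x$ \cite[1.6.1]{Del}. There are two basic examples.

\begin{enumerate}
\item[(a)] The perverse filtration is adapted to $\beta$. This is the hard Lefschetz theorem for perverse cohomology groups \cite[Theorem 2.1.4]{dCM}, written in our indexing.
\item[(b)] For a K\"ahler deformation $X$ of $M$, the filtration $P_kH^d=F^{d-k}H^d(X)$ is adapted to $\sigma_X$. Indeed, $\Gr^P_kH^d=H^k(X,\Omega_X^{d-k})$, and $\sigma_X^j:\Omega_X^{n-j}\to\Omega_X^{n+j}$ is an isomorphism of vector bundles since $\sigma_X$ is nondegenerate.
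\end{enumerate}

Let $G$ be the complex algebraic group of graded algebra automorphisms of $H^*$ which preserve $q$.

\subsection{Lemma}\label{cont}
--- \emph{Every $x\in Q$ has an adapted filtration $P^x$. It depends continuously on $x$, and $gP^x=P^{gx}$ for $g\in G$.}

\begin{proof}
If $P$ is adapted to $x$, then $gP$ is adapted to $gx$. By example (b) and uniqueness, it is enough to show that $G$ acts transitively on $Q$, since an equivariant map from a homogeneous space to a flag variety is continuous.

Let $X$ be a small deformation of $M$, with period plane $\langle u,v\rangle$. For $s\in\BC^*$, the map acting by $s^{a-b}$ on $H^{a,b}(X)$ belongs to $G$. Its derivative at $s=1$ acts on $H^2$ by a nonzero multiple of $u\wedge v\in\bigwedge^2H^2=\mathfrak{so}(H^2,q)$. By local Torelli, the pairs $(u,v)$ which occur contain a nonempty open subset of $H^2(M,\BR)^2$, so the elements $u\wedge v$ span $\mathfrak{so}(H^2,q)$. Thus the image of $G$ in $\mathrm{O}(H^2,q)$ contains $\mathrm{SO}(H^2,q)$, which is transitive on $Q$.
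\end{proof}

\subsection{Proposition}\label{exist}
--- \emph{There is a type III projective degeneration of deformations of $M$ such that $N^2H^2=\BC\beta$ under a suitable parallel transport.}

\begin{proof}
\emph{Step 1: a subspace of rank three.} Choose a hyper-K\"ahler metric on $M=(M,I)$, with K\"ahler classes $\omega_I,\omega_J,\omega_K$. Being of type $(1,1)$, the class $\beta$ is orthogonal to $\omega_J$ and $\omega_K$. It is not orthogonal to $\omega_I$, because $\langle\omega_I,\omega_J,\omega_K\rangle^\perp$ is negative definite. So on the twistor deformation $(M,J)$, the class $\beta$ is orthogonal to the K\"ahler class $\omega_J$ but not to the period plane $\langle\omega_K,\omega_I\rangle$.

Let $X$ be a sufficiently small deformation of $(M,J)$ whose period plane is defined over $\BQ$, and let $V\subset H^2(M,\BQ)$ be spanned by this plane and $\beta$. As $\beta$ is isotropic and not orthogonal to the plane, $V$ has signature $(2,1)$. The classes in $V^\perp$ have type $(1,1)$ on $X$. The orthogonal projection of $\omega_J$ to $V^\perp_\BR$ is close to $\omega_J$, hence K\"ahler on $X$, the K\"ahler condition being open in families. By Kodaira's embedding theorem, $V^\perp$ has a basis consisting of classes of very ample line bundles $L_1,\dots,L_r$. They embed $X$ in a product $\BP$ of $r$ projective spaces.

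\smallskip
\emph{Step 2: a family over a curve.} The small deformations of $X$ with period on the conic $Q_V=Q\cap\BP(V_\BC)$ form a family over a disk. The $L_i$ extend to this family since their classes stay of type $(1,1)$, and their sections extend by Kodaira vanishing. After shrinking, the disk thus maps to an irreducible component $S$ of the Hilbert scheme of smooth subvarieties of $\BP$. Pick a member $X'$ of the family whose period plane is not defined over $\BQ$; this excludes only countably many members. Join $X$ to $X'$ by an irreducible algebraic curve in $S$, and let $C$ be its normalization.

We obtain a smooth projective family of deformations of $M$ over $C$. The classes in $V^\perp$ come from $\BP$, so they are monodromy invariant and of type $(1,1)$ on every fiber. Hence the monodromy group $\Gamma$ of $H^2$ is a subgroup of $\mathrm{O}(V)$, and the period map sends the universal cover of $C$ to $Q_V$. This map is nonconstant by the choice of $X'$.

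\smallskip
\emph{Step 3: the cusp.} The space $V$ is the orthogonal sum of a line and a hyperbolic plane containing $\beta$. We may therefore write $V=\mathrm{Sym}^2(\BQ e_1\oplus\BQ e_2)$, with $\beta=e_1^2$ and $q$ proportional to the discriminant. Then $\mathrm{SO}(V)=\mathrm{PGL}_2(\BQ)$, and $\tau\mapsto(\tau e_1+e_2)^2$ identifies $\BP^1$ with $Q_V$, sending $\infty$ to $\beta$. Periods are never real, so after replacing $e_2$ by $-e_2$ if necessary, the period map takes values in the upper half plane $\BH$.

The group $\Gamma$ preserves a lattice in $V$, and the stabilizer of any lattice is commensurable with $\mathrm{PGL}_2(\BZ)$. Replacing $C$ by a finite \'etale cover, we may assume that $\Gamma$ lies in the level two subgroup $\Gamma(2)\subset\mathrm{PSL}_2(\BZ)$, which acts freely on $\BH$. The period map descends to
\[
C\longrightarrow\Gamma\backslash\BH\longrightarrow\Gamma(2)\backslash\BH\simeq\BP^1\smallsetminus\{0,1,\infty\}.
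\]
By the great Picard theorem the composite is a nonconstant rational function. It is thus a finite covering away from finitely many points, and the image $\Gamma$ of $\pi_1(C)$ has finite index in $\Gamma(2)$. Consequently $C\to\Gamma\backslash\BH$ extends to a surjection of smooth compactifications.

Let $c\in\overline C$ lie over the cusp $\tau=\infty$. The monodromy around $c$ is conjugate in $\Gamma$ to a translation $\tau\mapsto\tau+m$ with $m\ne0$. Since $\Gamma$ is the whole monodromy group, it is equal to this translation for a suitable path from the base point to a neighborhood of $c$. Its logarithm vanishes on $V^\perp$ and acts on $V$ by
\[
e_2^2\mapsto 2m\,e_1e_2,\qquad e_1e_2\mapsto m\,e_1^2,\qquad e_1^2\mapsto0.
\]
So $N^2H^2=\BC\beta$ and $N^3H^2=0$. Finally, the family over $C$ extends to a flat projective family over $\overline C$ by properness of the Hilbert scheme. Its restriction to a small disk around $c$ is the required degeneration.
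\end{proof}

\subsection{Proposition}\label{compare}
--- \emph{For any type III projective degeneration of deformations of $M$, the subspace $w=N^2H^2$ is a point of $Q$, and}
\[
P^w_kH^*=W_{2k}H^*_{\lim}(\BC)=W_{2k+1}H^*_{\lim}(\BC)\qquad\text{\emph{for all} } k.
\]

\begin{proof}
Let $F(z)$ and $\sigma(z)$ be the Hodge filtration and the period at a point $z$ of the universal cover $\BH$ of $\Delta^*$, so that $F(z+1)=e^NF(z)$. Schmid's theorems \cite[4.9, 6.16]{Sch} state that $F_{\lim}=\lim_{\mathrm{Im}\,z\to\infty}e^{-zN}F(z)$ exists, and that together with the weight filtration $W$ of $N$ centered at $d$ it defines a mixed Hodge structure on $H^d$, for which $N$ has type $(-1,-1)$. Deligne's splitting $H^d=\bigoplus I^{a,b}$ \cite[2.13]{CKS} satisfies
\begin{gather*}
F_{\lim}^p=\bigoplus_{a\ge p}I^{a,b},\qquad W_m=\bigoplus_{a+b\le m}I^{a,b},\\
NI^{a,b}\subset I^{a-1,b-1},\qquad \overline{I^{a,b}}\equiv I^{b,a}\bmod W_{a+b-1}.
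\end{gather*}
We compute $\lim_{y\to\infty}e^{yN}F_{\lim}$ in two ways.

\smallskip
\emph{First computation.} The monodromy $e^N$ lies in the algebraic group $G$, hence so does $e^{zN}$ for all $z\in\BC$. The line $x=F^2_{\lim}H^2=\lim e^{-zN}\sigma(z)$ lies in $Q$, and \ref{adapted}(b) and Lemma \ref{cont} give
\[
F_{\lim}^{d-k}H^d=\lim P_k^{e^{-zN}\sigma(z)}H^d=P^x_kH^d.
\]
On $H^2$ we have $0\le a\le2$, so $N^2$ kills the $I^{a,b}$ with $a\neq2$, while the others add up to $x$. Thus $w=N^2x$ is a line. As $N^3x=0$, we get $e^{yN}x\to w$ for $y\to\infty$. Hence $w\in Q$, and by Lemma \ref{cont} again,
\begin{equation}\label{first}
\lim_{y\to\infty}e^{yN}F_{\lim}^{d-k}H^d=P^w_kH^d.
\end{equation}

\smallskip
\emph{Second computation.} By the definition of $W$, the map $N^\ell:I^{a,b}\to I^{a-\ell,b-\ell}$ is an isomorphism for $\ell=a+b-d\ge0$. So $H^d$ is a direct sum of Jordan blocks of $N$ with bases
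\[
v,\ Nv,\ \dots,\ N^\ell v,\qquad v\in I^{a,b},\quad \ell=a+b-d.
\]
The filtration $F_{\lim}$ respects this decomposition, and $F_{\lim}^{d-k}$ meets a block in the span $U$ of the first $r$ basis vectors, for some $r$. The limit of $e^{yN}U$ exists, since its Pl\"ucker coordinates are polynomials in $y$. It is invariant under all $e^{sN}$, hence under $N$, so it is the span of the last $r$ basis vectors. Now the first index $a-i$ of $N^iv$ and the second index $b-\ell+i$ of $N^{\ell-i}v$ add up to $d$. Therefore
\begin{equation}\label{naive}
\lim_{y\to\infty}e^{yN}F_{\lim}^{d-k}H^d=\bigoplus_{b\le k}I^{a,b}.
\end{equation}

\smallskip
\emph{Comparison.} Since $w$ is real, the complex conjugate of $P^w$ is also adapted to $w$, and so equals $P^w$. By \eqref{first} and \eqref{naive}, the subspace which $P^w_k$ induces on the pure Hodge structure $\Gr^W_mH^d$ is the sum of the components of type $(a,b)$ with $b\le k$. This subspace is stable under conjugation. Whenever $I^{a,b}\ne0$, we thus have $b\le k\Leftrightarrow a\le k$ for all $k$, that is, $a=b$. So the limiting mixed Hodge structure is of Hodge--Tate type, and
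\[
P^w_kH^d=\bigoplus_{a\le k}I^{a,a}=W_{2k}H^d=W_{2k+1}H^d.\qedhere
\]
\end{proof}

\para
To prove Theorem \ref{main}, apply Proposition \ref{compare} to the degeneration of Proposition \ref{exist}. Then $w=\beta$, and $P^\beta$ is the perverse filtration by \ref{adapted}(a). This gives the required equalities over $\BC$, and hence over $\BQ$, as all the subspaces involved are rational.\qed

\end{document}
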